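# Zero-energy density of states of the Bose glass to all orders in the hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-particle density of states of the disordered Bose-Hubbard model in its ground state, in any dimension and without truncating the hopping expansion. A diagrammatic expansion for two copies of the system gives exact inequalities between the Green's function and the change in density caused by adding particles. They show, for every hopping, that a compressible state has a divergent superfluid susceptibility. For small hopping we prove a dichotomy in the thermodynamic limit. Inside the Mott lobes the density of states has a gap. Everywhere outside them, the spectral weight below the energy $\omega$ lies between $c\omega$ and $C\omega$, and the local Green's function decays as $1/\tau$. The Bose glass therefore has neither a pseudogap nor a divergent density of states. We also show that the zero-energy density of states and the compressibility vanish together, with the same exponent.

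## 1. Introduction

Since the work of Fisher, Weichman, Grinstein and Fisher [1], the two insulating phases of disordered lattice bosons have been distinguished by their excitations. The Mott insulator has a gap, while the Bose glass is expected to have a finite density of states at zero energy. This property underlies the predicted $1/\tau$ decay of its Green's function and its infinite superfluid susceptibility. It is elementary without hopping. With hopping it is a real many-body question, because interactions can deplete the density of states of an insulator at the chemical potential, as the Coulomb gap shows [2].

We consider the disordered Bose-Hubbard Hamiltonian on the $d$-dimensional hypercubic lattice,

$$
H=\frac U2\sum_i n_i(n_i-1)+\sum_i\epsilon_i n_i-J\sum_{\langle ij\rangle}a_i^\dagger a_j,\qquad K=H-\mu\sum_i n_i . \tag{1}
$$

Here $U,J>0$, the last sum in $H$ runs over ordered pairs of neighbours, and $z=2d$. The $\epsilon_i$ are independent, with a bounded probability density $p$ supported in $[-\Delta/2,\Delta/2]$. We assume that $p$ is bounded away from zero on compact subsets of the open interval, as holds for the uniform distribution. A bar denotes the disorder average, $n(\mu)$ is the mean density and $\kappa=dn/d\mu$ is the compressibility.

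The averaged local Green's functions for particles ($+$) and holes ($-$) have the spectral representation

$$
\overline{G^\pm_{00}}(\tau)=\int_{[0,\infty)}e^{-\omega\tau}\,d\nu^\pm(\omega). \tag{2}
$$

Thus $\nu^\pm(\omega)$ is the single-particle density of states integrated from $0$ to $\pm\omega$.

Krutitsky, Pelster and Graham [3] evaluated this density of states at zero hopping. Souza, Pelster and dos Santos [4] added a resummed correction of order $J^2$, used it to draw the Mott insulator to Bose glass boundary, and later studied the spectral function at tree level [5]. A nonzero value in the Bose glass is supported by Monte-Carlo simulations [6,7] and by self-energy functional theory [8]. The boundary itself has been discussed through rare-region arguments [9–12]. On the rigorous side, upper and lower bounds on the density of states are known for one particle [13,14], and upper bounds for a fixed number of particles [15]. We know of no such bounds for the spectral function of (1) at positive density and nonzero hopping.

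In this paper we prove three results. Chemical potentials are restricted to $\mu\le\mu_{\max}$, where $\mu_{\max}>0$ is arbitrary, and $b=3+(\mu_{\max}+\Delta/2+zJ)/U$.

**(A)** For every $J>0$ and every finite torus,

$$
\sum_j\overline{G^\pm_{0j}}(\tau)\ \ge\ \frac{|n(\mu\pm1/\tau)-n(\mu)|}{e\,b}. \tag{3}
$$

Moreover, on the torus the two limits $\lim_{\omega\to0}\nu^\pm(\omega)/\omega$ exist, coincide and are at least $\kappa$, for almost every $\mu$.

The other two results concern the thermodynamic limit. They hold in the interior of any interval of chemical potentials that is *localized* in the sense of section 3. We prove there that the whole range $\mu\le\mu_{\max}$ is localized when $J<J_0$, where $J_0>0$ depends on $d$, $U$, $p$ and $\mu_{\max}$.

**(B)** The density is Lipschitz continuous and $\nu^\pm(\omega)\le C\omega$. For every $\theta>1$, wherever $\kappa$ exists,

$$
c\,\kappa^{\theta}\le\liminf_{\omega\to0}\frac{\nu^\pm(\omega)}{\omega}\le\limsup_{\omega\to0}\frac{\nu^\pm(\omega)}{\omega}\le C\kappa^{1/\theta}. \tag{4}
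$$

The constants $c,C>0$ depend on $\theta$ and are locally uniform in $\mu$.

**(C)** There is a finite union $\mathcal M$ of closed intervals, the Mott lobes, with the following property. In the interior of $\mathcal M$ the density is locally constant and $\nu^\pm$ vanish near $\omega=0$. At every $\mu\notin\mathcal M$ there are $c,C>0$ such that, for all small $\omega$ and all large $\tau$,

$$
c\,\omega\le\nu^\pm(\omega)\le C\omega,\qquad \frac c\tau\le\overline{G^\pm_{00}}(\tau)\le\frac C\tau . \tag{5}
$$

In what follows, we construct the hopping expansion in section 2 and identify the insulating region in section 3. Section 4 treats the density of states and proves (A) and (B). The phase boundary and (C) are the subject of section 5. We compare with earlier results in section 6 and conclude in section 7.

## 2. Hopping expansion for two copies

Let $\Lambda$ be a finite connected graph with at most $z$ neighbours per site. By the Perron-Frobenius theorem, $H$ has a unique positive normalized ground state $\psi_N$ with $N$ particles. Call its energy $E_N$ and put $K_N=E_N-\mu N$. We define

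$$
\begin{aligned}
G^+_{N,ij}(\tau)&=\langle\psi_N|a_i\,e^{-\tau(K-K_N)}a_j^\dagger|\psi_N\rangle,\\
G^-_{N,ij}(\tau)&=\langle\psi_N|a_i^\dagger e^{-\tau(K-K_N)}a_j|\psi_N\rangle .
\end{aligned} \tag{6}
$$

These matrices are symmetric and positive semidefinite, and their entries are non-negative. They depend on $\mu$ only through a factor $e^{\pm\tau\mu}$. The addition of the $N$th particle is described by

$$
\mu_N=E_N-E_{N-1},\qquad \varphi_N(i)=\langle\psi_N|a_i^\dagger|\psi_{N-1}\rangle>0,\qquad \delta_N(i)=\langle n_i\rangle_N-\langle n_i\rangle_{N-1}. \tag{7}
$$

We call the numbers $\mu_N$ the *levels* of $\Lambda$. Note that $\sum_i\delta_N(i)=1$.

Our expansion is a version for soft-core bosons of the random loop representations of quantum spin systems [16,17]. Reversing paths in it plays the role of the switching lemma for random currents [18].

Take two independent copies of the system with the same disorder, labelled by a colour $\sigma\in\{1,2\}$, and let $\bar\sigma$ be the other colour. With $m_i=n_{i1}+n_{i2}$, the sum of the two operators $K$ equals $D-V$, where

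$$
\begin{aligned}
D&=\sum_i\Big[\frac U2m_i(m_i-1)+(\epsilon_i-\mu)m_i\Big],\\
V&=J\sum_{\langle ij\rangle}\sum_\sigma a^\dagger_{i\sigma}a_{j\sigma}+\frac U4\sum_i\Big(\sum_\sigma a^\dagger_{i\sigma}a^\dagger_{i\bar\sigma}\Big)\Big(\sum_\sigma a_{i\sigma}a_{i\bar\sigma}\Big).
\end{aligned} \tag{8}
$$

The last term is simply $U\sum_in_{i1}n_{i2}$. The operator $D$ does not depend on colour, and all coefficients in $V$ are positive.

We use two kinds of boundary conditions in imaginary time. The first is the Gibbs trace, written as

$$
\operatorname{tr}X=\sum_{m}\frac1{m!}\sum_{x_1\sigma_1,\dots,x_m\sigma_m}\langle0|a_{x_1\sigma_1}\cdots a_{x_m\sigma_m}X\,a^\dagger_{x_m\sigma_m}\cdots a^\dagger_{x_1\sigma_1}|0\rangle .
$$

The second places the vector $\Omega_N=(\sum_ia_i^\dagger)^N|0\rangle$ at the initial and final times of each copy, so that

$$
\Omega_N\otimes\Omega_N=\Big(\tfrac12\sum_{ij}\sum_\sigma a^\dagger_{i\sigma}a^\dagger_{j\bar\sigma}\Big)^N|0\rangle .
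$$

Sending these times to $\mp\infty$ projects both copies onto $\psi_N$.

Now insert creation and annihilation operators, called *sources*, at given sites and times, and expand in $V$. The series converges for each total particle number and all its terms are non-negative. The sites and times of the operators fix the occupations $m_i$ at all times, so the evolution with $D$ contributes a positive factor that is independent of the colours. What remains is a vacuum expectation value. By Wick's theorem it counts the ways of contracting every annihilator with an earlier creator of the same site and colour.

Every operator other than a source is also *linked* to one partner by a sum over $\sigma$. A linked creator and annihilator, which come from a hop or from the trace, have equal colours. Two linked operators of the same type have opposite colours. A *diagram* consists of the operators, links and contractions, without the colours. It splits into closed loops and open chains, and each chain joins two sources.

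Give the orientation $o=+$ to creators of colour 1 and annihilators of colour 2, and $o=-$ to all other operators. The colour rules then say exactly that every link and every contraction joins opposite orientations. A loop has even length, so it has two colourings. A chain begins and ends with a contraction, so it has one colouring if its ends have opposite orientations and none otherwise.

Let $F(o)$ be the product of the correlation functions of the two copies when the sources are distributed between them according to $o$. Grouping the diagrams by the pairing $\pi$ of the sources that their chains induce, we obtain

$$
F(o)=\sum_\pi W_\pi\prod_{\{s,t\}\in\pi}\mathbf 1(o_s\ne o_t), \tag{9}
$$

with weights $W_\pi\ge0$ independent of $o$. Write $o^{st}$ for the assignment in which $s$ and $t$ have both changed copy. A pairing that contains $\{s,t\}$ and is allowed for $o$ is also allowed for $o^{st}$. Hence, for every source $s$,

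$$
F(o)\le\sum_{t:\,o_t\ne o_s}F(o^{st}). \tag{10}
$$

Consider first two creators $A_1^\dagger,A_2^\dagger$ and two annihilators $B_1,B_2$, with time ordering understood. Each of the three numbers

$$
\langle B_1B_2A_1^\dagger A_2^\dagger\rangle,\qquad \langle B_1A_1^\dagger\rangle\langle B_2A_2^\dagger\rangle,\qquad \langle B_1A_2^\dagger\rangle\langle B_2A_1^\dagger\rangle \tag{11}
$$

is the sum of a different two of the three weights $W_\pi$. Each is therefore at most the sum of the other two.

Apply this in the state $\psi_{N-1}$, with $A_1^\dagger=a_v^\dagger(-t)$, $B_1=a_v(t)$, $A_2^\dagger=a_j^\dagger(0)$ and $B_2=a_i(\tau)$. Divide by $\langle B_1A_1^\dagger\rangle\sim\varphi_N(v)^2e^{-2t(\mu_N-\mu)}$ and let $t\to\infty$. The three numbers tend to $G^+_{N,ij}(\tau)$, $G^+_{N-1,ij}(\tau)$ and $\varphi_N(i)\varphi_N(j)e^{-\tau(\mu_N-\mu)}$. Choosing $B_2=a_i(-\tau)$ gives the same statement for holes. Thus

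$$
\big|G^\pm_{N,ij}(\tau)-G^\pm_{N-1,ij}(\tau)\big|\le\varphi_N(i)\varphi_N(j)\,e^{\mp\tau(\mu_N-\mu)} . \tag{12}
$$

For holes at $\tau=0$ and $i=j$ this gives

$$
|\delta_N(i)|\le\varphi_N(i)^2,\qquad\text{hence}\qquad\sum_i\varphi_N(i)^2\ge1 . \tag{13}
$$

The added particle always has total quasiparticle weight at least one.

We also need an inequality for many added particles. Take the boundary vector $\Omega_{N+k}\otimes\Omega_N$. It differs from $\Omega_N\otimes\Omega_N$ by $k$ sources of colour 1 at each temporal boundary. The initial sources all have $o=+$, so each coloured diagram contains $k$ chains running from the initial to the final time. Followed from its initial source, a chain moves forward in time along contractions of colour 1 and backward along those of colour 2. Its first passage through time $0$ and its last passage through time $\tau>0$ therefore have colour 1.

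Choose one chain and cut it at these two passages, which occur at some sites $i$ and $j$. Insert $a^\dagger_{i2}a_{i1}$ at time $0$ and $a^\dagger_{j1}a_{j2}$ at time $\tau$, and exchange the colours on the part of the chain in between. The result is a coloured diagram for the correlation function of the two inserted operators. It has the same weight, because no $m_i$ has changed. The original diagram and the chosen chain can be recovered from it. After normalizing and projecting onto the ground states, we find

$$
\sum_{ij}G^+_{N,ij}(\tau)\,G^-_{N+k,ij}(\tau)\ge k . \tag{14}
$$

For $k=2$ the left side is at most a constant times $e^{\tau(\mu_{N+2}-\mu_{N+1})}$, so the levels are non-decreasing in $N$. They are almost surely distinct. Indeed, $\mu_{N+1}-\mu_N$ is real analytic in the $\epsilon_i$ and tends to $U$ when one $\epsilon_i\to-\infty$.

For $\mu_N<\mu<\mu_{N+1}$, the ground state of $K$ is therefore $\psi_N$. We write $N(\mu)$ for its particle number and $G^\pm(\tau;\mu)$ for its Green's functions. For $\mu<\mu'$, inequality (14) becomes

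$$
N(\mu')-N(\mu)\le e^{\tau(\mu'-\mu)}\sum_{ij}G^+_{ij}(\tau;\mu)\,G^-_{ij}(\tau;\mu'). \tag{15}
$$

Finally, every ground state $\psi_N$ of $K$ satisfies $\langle a_i^\dagger[K,a_i]\rangle\ge0$. At a site where $\langle n_i\rangle$ takes its largest value $m$, the Cauchy-Schwarz inequality turns this into $Um(m-1)\le(\mu+\Delta/2+zJ)m$. Consequently, for $\mu\le\mu_{\max}+U$,

$$
\langle n_i\rangle+1\le b,\qquad 0\le G^\pm_{ij}(\tau;\mu)\le b,\qquad \varphi_{N(\mu)}(i)^2\le b . \tag{16}
$$

## 3. Insulating region

We first compare $\Lambda$ with a subsystem $B$. Let $\partial B$ be the set of bonds $(u,v)$ with $u\in B$ and $v\notin B$, and let $\mathcal G_{yx}(\tau,t)=\langle\mathcal T a_y(\tau)a_x^\dagger(t)\rangle$ be the thermal Green's function. Remove the bonds in $\partial B$ and expand in them, treating their operators as sources of the decoupled system.

Apply (10) with $s=a_y(\tau)$, $y\in B$, and all sources in copy 1. The partner $t$ is either $a_x^\dagger(0)$ or the creator of a boundary hop. Summing the series gives

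$$
\mathcal G^\Lambda_{yx}(\tau,0)\le\mathcal G^B_{yx}(\tau,0)+J\sum_{(u,v)\in\partial B}\int_0^\beta\!dt\;\mathcal G^B_{yu}(\tau,t)\,\mathcal G^\Lambda_{vx}(t,0), \tag{17}
$$

where $\mathcal G^B_{yx}=0$ for $x\notin B$. This is an inequality of Simon-Lieb type [19,20]. One for the spin-$\frac12$ XY model is proved in [21].

Next put $a_y(\tau)$ and $a_y^\dagger(0)$ in copy 1 and the boundary hops in copy 2. The partner of $a_y(\tau)$ is now either $a^\dagger_y(0)$ or the annihilator of a boundary hop, and (10) gives

$$
\mathcal G^B_{yy}(\tau,0)\le\mathcal G^\Lambda_{yy}(\tau,0)+J\sum_{(u,v)\in\partial B}\int_0^\beta\!dt\;\mathcal G^\Lambda_{yv}(\tau,t)\,\mathcal G^B_{uy}(t,0). \tag{18}
$$

Let $\mu$ be a level of neither system and take $\beta\to\infty$. The time integral of $\mathcal G$ converges to the symmetric susceptibility matrix

$$
\chi_{yx}=\int_0^\infty d\tau\,\big[G^+_{yx}(\tau;\mu)+G^-_{yx}(\tau;\mu)\big].
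$$

Also, $\mathcal G$ is bounded by $1+\max_i\langle n_i\rangle$, because it is a positive semidefinite matrix whose diagonal is convex in the time difference.

Let $B_L(y)$ be the cube of radius $L$ around $y$ in the maximum norm. For $B=B_L(y)$ define

$$
a_L(y)=J\sum_{(u,v)\in\partial B}\chi^B_{yu},\qquad A_L(y)=\min\{1,a_L(y)\},\qquad e_L=\overline{A_L(y)},
$$

with $a_L=\infty$ at the levels of $B$. These quantities depend only on the disorder inside the cube. For $x\notin B$, inequalities (16)–(18) give

$$
\big|G^{\pm,\Lambda}_{yy}(\tau)-G^{\pm,B}_{yy}(\tau)\big|\le bA_L(y),\qquad G^{\pm,\Lambda}_{yx}(\tau)\le bA_L(y), \tag{19}
$$

$$
\chi^\Lambda_{yx}\le a_L(y)\max_{(u,v)\in\partial B}\chi^\Lambda_{vx}. \tag{20}
$$

Just below a level $\mu_N$ of $\Lambda$ we have $G^{+,\Lambda}_{yy}(\tau)\ge\varphi_N(y)^2e^{-\tau(\mu_N-\mu)}$. Let $\mu\uparrow\mu_N$ and then $\tau\to\infty$ in (19). Unless $\mu_N$ is also a level of $B$, the function $G^{+,B}$ tends to zero. Therefore

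$$
\varphi_N(y)^2\le bA_L(y)\big|_{\mu=\mu_N}. \tag{21}
$$

In the excluded case, (21) follows from (16).

We next need a Wegner estimate. The usual argument [13] relies on the levels being monotone in each $\epsilon_x$. Here $\partial\mu_N/\partial\epsilon_x=\delta_N(x)$, which need not have a fixed sign, so we use concavity instead.

Fix $\mu'$ and all potentials except $\epsilon_x$. Call a solution of $\mu_N(\epsilon_x)=\mu'$ a *crossing*. The function $\min_N(E_N-\mu'N)$ is concave in $\epsilon_x$, and by (16) its slopes lie in $[0,b]$. At a crossing both $N-1$ and $N$ are minimizers, so the slope drops by at least $|\delta_N(x)|$. Discarding the null set of potentials with coinciding levels, we conclude that

$$
\sum_{\rm crossings}|\delta_N(x)|\le b .
$$

Let $h(\mu')\ge0$ vanish above $\mu_{\max}+U$. It may depend on all potentials except $\epsilon_x$. Changing the integration variable from $\epsilon_x$ to $\mu_N$, with Jacobian $|\delta_N(x)|$, gives

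$$
\overline{\sum_N\delta_N(x)^2\,h(\mu_N)}\le b\,\|p\|_\infty\int d\mu'\;\overline{h(\mu')} . \tag{22}
$$

Since $\sum_x\delta_N(x)^2\ge1/|\Lambda|$, the mean number of levels in an interval of length $g$ is at most $b\|p\|_\infty|\Lambda|^2g$. In particular, a given $\mu$ is almost surely not a level.

We call an interval $I$ *localized* if

$$
\sup_{\mu\in I}e_L\le CL^{-\lambda}\quad\text{for all }L\ge1\text{ and some }\lambda>6d. \tag{23}
$$

To verify this at small hopping we use the multiscale method of [22,23], which was applied to ground states of disordered quantum rotators in [24].

Let $\ell\ge1$ and $L\ge16(\ell+1)$. Call $y\in B_L(0)$ bad if $a_\ell(y)>1/2$, an event of probability at most $2e_\ell$. Disjoint cubes are independent. So, except with probability $4(2L+1)^{2d}e_\ell^2$, any two bad sites are within distance $2\ell$. In that case one of the two shells

$$
L/8\le|y|\le3L/8,\qquad 5L/8\le|y|\le7L/8
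$$

contains no bad site. Set $R=\lceil L/4\rceil$ or $R=\lceil3L/4\rceil$ accordingly.

For $|u|=L$, apply (20) to $\chi^{B_L}_{0u}$, once with the cube $B_R(0)$ and then $m=\lfloor L/(8\ell+8)\rfloor$ times with cubes of radius $\ell$. The centres of these small cubes stay in the good shell, so

$$
\chi^{B_L}_{0u}\le a_R(0)\,2^{-m}\max_v\chi^{B_L}_{vu}.
$$

By (22), except with probability $CL^{2d}g$, none of the three cubes of radii $\lceil L/4\rceil$, $\lceil3L/4\rceil$ and $L$ has a level within $g$ of $\mu$. Their susceptibilities are then at most $2b/g$, and $a_L(0)\le CL^{2d}g^{-2}2^{-m}$. The choice $g=U2^{-m/3}$ gives

$$
e_L\le CL^{2d}\big(e_\ell^2+2^{-m/3}\big). \tag{24}
$$

The constant is uniform for $\mu\le\mu_{\max}$ and bounded $J$.

Take $\ell=\lceil L^{2/3}\rceil$. Then (24) improves the exponent in (23) from $\lambda$ to $4\lambda/3-2d$. By iteration, (23) for one $\lambda>6d$ implies it for every $\lambda$.

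Inequality (24) also shows that $e_\ell\le\ell^{-7d}$ implies $e_L\le L^{-7d}$ for all $L\ge L_1$, with $L_1$ independent of $J\le U$. For the finitely many $L<L_1$, the estimate (22) gives

$$
e_L\le CL^{2d}(g+J/g).
$$

With $g=\sqrt{UJ}$ this is below $L^{-7d}$ when $J$ is small. By induction on $L$, there is $J_0>0$ such that $(-\infty,\mu_{\max}]$ is localized for all $J<J_0$.

In a localized interval, (19) shows that $\overline{\langle a_0^\dagger a_j\rangle}$ decays faster than any power of $|j|$, so there is no off-diagonal long-range order. It also shows that $\overline{G^\pm_{00}}(\tau)$ converges, uniformly in $\tau\ge0$, along growing tori. This defines $n(\mu)$ and $\nu^\pm$ in the thermodynamic limit.

## 4. Single-particle density of states

From now on $\Lambda$ is a torus. Averaging (15) with $\mu'=\mu+1/\tau$ and bounding one factor by $b$ proves (3). Wherever $\kappa>0$ in the thermodynamic limit, the zero-momentum Green's function is therefore at least of order $1/\tau$. Its time integral, the superfluid susceptibility, diverges at least logarithmically. No assumption on $J$ has been used.

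For an upper bound we sum (12) over all levels between $\mu$ and $\mu\pm g$:

$$
G^\pm_{ij}(\tau;\mu)\le\sum_{0<\pm(\mu_N-\mu)<g}\varphi_N(i)\varphi_N(j)\,e^{-\tau|\mu_N-\mu|}+e^{-\tau g}\,G^\pm_{ij}(\tau;\mu\pm g). \tag{25}
$$

Although the Green's function involves all excited many-body states, the sum contains only matrix elements between ground states.

By (22), the averaged distribution of levels is absolutely continuous. We can thus define $w_\Lambda$, alongside $\kappa_\Lambda$, through

$$
\frac1{|\Lambda|}\overline{\sum_N\|\varphi_N\|^2f(\mu_N)}=\int w_\Lambda f,\qquad\frac1{|\Lambda|}\overline{\sum_Nf(\mu_N)}=\int\kappa_\Lambda f, \tag{26}
$$

where $\|\varphi_N\|^2=\sum_i\varphi_N(i)^2$. By (13), $w_\Lambda\ge\kappa_\Lambda$. By translation invariance, (25) gives

$$
\tau\,\overline{G^\pm_{00}}(\tau)\le\tau\int_0^gd\omega\,e^{-\tau\omega}w_\Lambda(\mu\pm\omega)+b\tau e^{-\tau g}. \tag{27}
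$$

At Lebesgue points of $w_\Lambda$, the right side tends to $w_\Lambda(\mu)$ as $\tau\to\infty$.

For a matching lower bound, let $w^\eta_\Lambda$ be the part of $w_\Lambda$ due to levels that lie more than $\eta$ from both neighbouring levels. Keeping only the lowest term in the spectral sum of $G^\pm$ gives

$$
\tau\,\overline{G^\pm_{00}}(\tau)\ge\tau\int_0^\eta d\omega\,e^{-\tau\omega}w^\eta_\Lambda(\mu\pm\omega).
$$

The levels are distinct, so $w^\eta_\Lambda\uparrow w_\Lambda$ as $\eta\to0$. Hence $\tau\overline{G^\pm_{00}}(\tau)\to w_\Lambda(\mu)$ for almost every $\mu$. Karamata's Tauberian theorem [25] states that this is equivalent to

$$
\lim_{\omega\to0}\frac{\nu^\pm(\omega)}{\omega}=w_\Lambda(\mu)\ge\kappa_\Lambda(\mu). \tag{28}
$$

This completes the proof of (A).

The limit (28) probes energies below the level spacing. To take the thermodynamic limit first, we need estimates that are uniform in $\Lambda$. Let $I$ be a localized interval and fix $\alpha>0$. For each level choose a site $x_N$ that maximizes $|\delta_N(x)|$, and define

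$$
\begin{aligned}
s_N&=\sum_y(1+|y-x_N|)^\alpha\varphi_N(y),\\
X_x(\mu)&=1+\sum_{y\ne x}(1+|y-x|)^\alpha A_{|y-x|-1}(y)^{1/2}.
\end{aligned}
$$

None of the cubes appearing in $X_x$ contains $x$, so $X_x$ *does not depend on $\epsilon_x$*. Minkowski's inequality and (23) with large $\lambda$ give $\overline{X_x(\mu)^6}\le C$, uniformly in $\Lambda$ and $\mu\in I$.

Put $x=x_N$ and $X=X_x(\mu_N)$. By (16) and (21), $s_N\le\sqrt b\,X$. By (13),

$$
1\le\sum_y|\delta_N(y)|\le|\delta_N(x)|^{1/2}\sum_y\varphi_N(y)\le|\delta_N(x)|^{1/2}\sqrt b\,X .
$$

Combining the two bounds, we get

$$
s_N^2\le b^3\sum_x\delta_N(x)^2X_x(\mu_N)^6 .
$$

Each term on the right has the form required in (22). Therefore, for $f\ge0$ supported in $I$,

$$
\frac1{|\Lambda|}\overline{\sum_Ns_N^2f(\mu_N)}\le C\int f . \tag{29}
$$

This is the central estimate, and we draw three consequences from it.

First, $\|\varphi_N\|^2\le s_N^2$, so $\kappa_\Lambda\le w_\Lambda\le C$ on $I$. The density is thus Lipschitz continuous. Separating the sites within distance $r\ge1$ of $x_N$ gives

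$$
\|\varphi_N\|^2\le b(2r+1)^d+r^{-\alpha}s_N^2,
$$

and hence $w_\Lambda\le C(r^d\kappa_\Lambda+r^{-\alpha})$. Optimizing over $r$, we find

$$
\kappa_\Lambda\le w_\Lambda\le C\kappa_\Lambda^{1/\theta},\qquad\theta=1+d/\alpha, \tag{30}
$$

almost everywhere on $I$.

Second, the triangle inequality gives $\sum_{ij}(1+|i-j|)^\alpha\varphi_N(i)\varphi_N(j)\le s_N^2$. Insert this in (25), with $\mu\pm g\in I$, and bound the last term by (19). Then (29) yields

$$
\sum_j(1+|j|)^\alpha\,\overline{G^\pm_{0j}}(\tau;\mu)\le\frac C\tau . \tag{31}
$$

In particular $\nu^\pm(\omega)\le e\,\overline{G^\pm_{00}}(1/\omega)\le C\omega$.

Third, we obtain a lower bound. Put $\kappa^\pm_\tau=\tau|n(\mu\pm1/\tau)-n(\mu)|$, with $\tau$ large. Average (15) and split the sum over $j$ at $|j|=r$. For $|j|\le r$, positive semidefiniteness gives $\overline{G^\pm_{0j}}\le\overline{G^\pm_{00}}$, and the other factor is at most $b$. For $|j|>r$ we use (31). This gives

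$$
\kappa^\pm_\tau\le e\,b\,\Big[(2r+1)^d\,\tau\,\overline{G^\pm_{00}}(\tau)+Cr^{-\alpha}\Big].
$$

Choosing $r$ so that the last term accounts for at most half of the left side, we arrive at

$$
\tau\,\overline{G^\pm_{00}}(\tau)\ge c\,(\kappa_\tau^\pm)^{\theta}. \tag{32}
$$

In the other direction, (27), (30) and Jensen's inequality give

$$
\tau\,\overline{G^\pm_{00}}(\tau)\le C\Big[\tau\int_0^gd\omega\,e^{-\tau\omega}\kappa(\mu\pm\omega)\Big]^{1/\theta}+b\tau e^{-\tau g}. \tag{33}
$$

The constants are independent of $\Lambda$, and the densities converge with a common Lipschitz bound. Hence (31) at $j=0$, (32) and (33) hold in the thermodynamic limit. Where $n$ is differentiable, both $\kappa^\pm_\tau$ and the bracket in (33) tend to $\kappa(\mu)$. The upper bound in (4) follows at once.

For the lower bound, suppose that $c_1\le\tau\overline{G^\pm_{00}}(\tau)\le C_1$ for large $\tau$. By (2),

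$$
\overline{G^\pm_{00}}(\tau)\le\nu^\pm(\omega)+e^{-\tau\omega/2}\,\overline{G^\pm_{00}}(\tau/2).
$$

The choice $\tau=(2/\omega)\ln(4C_1/c_1)$ gives, for small $\omega$,

$$
\nu^\pm(\omega)\ge\frac{c_1\,\omega}{4\ln(4C_1/c_1)} . \tag{34}
$$

We may take $c_1=c\kappa^\theta$, and a slight increase of $\theta$ absorbs the logarithm. Since $\alpha$ is arbitrarily large, this proves (B).

## 5. Mott insulator to Bose glass phase boundary

It remains to decide where the compressibility is positive. We use rare regions, as in [1,9,10]. Such arguments show that the gap closes, but here we need a lower bound on the density of levels at a prescribed $\mu$. For one particle a bound of this kind was proved in [14].

By (16), removing a bond changes the ground-state energy of $K$ by at most $2bJ$. Changing one potential by $\eta$ changes it by at most $b\eta$. The first fact implies that every periodic potential $\epsilon$ has a convex pressure

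$$
P_\epsilon(\mu)=-\lim_{L\to\infty}\frac{\min K_{B_L}}{|B_L|}.
$$

We call its subgradients the densities of $\epsilon$ at $\mu$. We define $\mathcal M$ as the set of those $\mu$ at which *all periodic potentials with values in $(-\Delta/2,\Delta/2)$ have one and the same density*.

The complement of $\mathcal M$ is open, because a small change of $\mu$ can be compensated by shifting the potentials. Suppose that $\mu,\mu'\in\mathcal M$ and $|\mu-\mu'|<\Delta$. The constant potentials $\pm(\mu-\mu')/2$ show that the two densities agree. By monotonicity, the whole interval between $\mu$ and $\mu'$ then lies in $\mathcal M$. Also, $\mathcal M$ contains the vacuum region $\mu<-\Delta/2-zJ$. Below $\mu_{\max}$, the set $\mathcal M$ is therefore a finite union of closed intervals, separated by at least $\Delta$, and the density is constant on each of them.

Consider one such interval, with density $n_*$. Any realization of the disorder on $B_L$ can be repeated periodically, and the resulting pressure differs from $-\min K_{B_L}/|B_L|$ by $O(1/L)$. The pressure of the random system thus has slope $n_*$ on the interval, so $\kappa=0$ in its interior. If $\mu$ and $\mu\pm g$ lie in this interior and in that of $I$, then (33) gives $\overline{G^\pm_{00}}(\tau)\le be^{-\tau g}$. Hence $\nu^\pm(\omega)=0$ for $\omega<g$, which is the first half of (C).

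Now let $\mu\notin\mathcal M$ lie in the interior of $I$. There are periodic potentials $\epsilon^{(1)},\epsilon^{(2)}$ with densities $\rho_1<\rho_2$ at $\mu$. Fix $t>0$ so small that $\epsilon^{(1)}+t$ and $\epsilon^{(2)}-t$ still take values in $(-\Delta/2,\Delta/2)$. Let $S$ be a cube of side $L$ in a large torus, and let $|\mu'-\mu|<\eta$. We compare two configurations which agree outside $S$. Inside $S$, the first is within $\eta$ of $\epsilon^{(1)}+t$ and the second is within $\eta$ of $\epsilon^{(2)}-t$.

Let $N_S$ be the number of particles in $S$, and let $\mathcal E(v)=\min(K-vN_S)$ at chemical potential $\mu'$. The variational principle gives

$$
\frac{\mathcal E(-t)-\mathcal E(0)}t\le\langle N_S\rangle\le\frac{\mathcal E(0)-\mathcal E(t)}t .
$$

Use the upper bound for the first configuration and the lower bound for the second. Decoupling $S$ from its exterior and using the convexity of the pressures, we obtain

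$$
\frac{\langle N_S\rangle_1}{|S|}\le\rho_1+\frac{C\eta+o(1)}t,\qquad\frac{\langle N_S\rangle_2}{|S|}\ge\rho_2-\frac{C\eta+o(1)}t .
$$

Here $o(1)\to0$ as $L\to\infty$, uniformly in the exterior potentials. For small $\eta$ and large $L$, the two values of $\langle N_S\rangle$ differ by at least $(\rho_2-\rho_1)|S|/2$.

The exterior cannot compensate this change. For a site $y$ at distance $r\ge1$ from $S$, the cube $B_{r-1}(y)$ avoids $S$. By (19), the two values of $\langle n_y\rangle$ differ by at most $2bA_{r-1}(y)$. The sum of these bounds over $y\notin S$ depends only on the exterior potentials, and by (23) its mean is at most $CL^{d-1}$. Fix $L$ large enough. By Markov's inequality, the *total* particle numbers of the two configurations then differ with probability at least $1/2$.

Draw the two configurations in $S$ independently, from the disorder distribution conditioned on the respective windows. Pass from the first to the second one site at a time. At some site $x$ the total particle number changes with probability at least $1/(2|S|)$. At that step, the law of the remaining potentials has a density with respect to their original law which is bounded by a constant depending only on $S$ and the windows.

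Let $T\subset(-\Delta/2,\Delta/2)$ be a compact interval containing all the windows. We have shown that, under the original law, $N(\mu')$ is non-constant in $\epsilon_x\in T$ with probability at least some $c>0$. This constant is independent of $\Lambda$ and $\mu'$. On that event there is a crossing in $T$. Now (13), translation invariance and the change of variables used for (22) give

$$
w_\Lambda(\mu')\ge\overline{\sum_{\rm crossings}p(\epsilon_x)}\ge c\,\inf_Tp>0 \tag{35}
$$

for almost every $\mu'$ near $\mu$.

By (30), $\kappa_\Lambda$ is then bounded below near $\mu$, uniformly in the volume. So $\kappa^\pm_\tau\ge c>0$ for all large $\tau$. Inequalities (31), (32) and (34) now give (5), and the proof of (C) is complete.

## 6. Comparison with earlier results

To compare with [4], we locate the lobe with filling $n_0\ge1$ for $\Delta<U$ and small $J$. A single site with chemical potential $m\in(U(n_0-1),Un_0)$ has susceptibility

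$$
\chi_0(m)=\frac{n_0+1}{Un_0-m}+\frac{n_0}{m-U(n_0-1)} .
$$

Suppose that $zJ\chi_0(m)<1$ whenever $|m-\mu|\le\Delta/2$. The time integral of (17), with $B$ a single site, then bounds $\chi^\Lambda$ uniformly near $\mu$ and for all smaller hoppings. Since $\chi^\Lambda$ diverges at a level, no level reaches $\mu$ as the hopping is raised from $0$ to $J$. Hence $N(\mu)=n_0|\Lambda|$ for every allowed potential. The lobe therefore extends at least up to $Un_0-\Delta/2-z(n_0+1)J-O(J^2)$.

For the converse, let $P$ be the clean pressure, $f(m)=Un_0(n_0-1)/2-mn_0$ and $m_0=U(n_0-\frac12)$. At $m_0$, inequality (19) gives $\langle a_i^\dagger a_j\rangle=O(J)$ for neighbouring sites. Integrating over the hopping, we find $P(m_0)\le-f(m_0)+CJ^2$.

At $m=Un_0-z(n_0+1)J+\eta$, use the product of the single-site trial states $\sqrt{1-q}\,|n_0\rangle+\sqrt q\,|n_0+1\rangle$. It gives

$$
P(m)\ge-f(m)+q\eta-z(n_0+1)Jq^2 .
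$$

Take $q=\eta/[2z(n_0+1)J]$, with $\eta$ a large multiple of $J^{3/2}$. Then $P(m)>P(m_0)+n_0(m-m_0)$, so the clean density at $m$ exceeds $n_0$. The lobe must therefore end at or below $m-\Delta/2$. The same argument applies to holes, and the two edges are

$$
\begin{aligned}
\mu_+&=Un_0-\frac\Delta2-z(n_0+1)J+O(J^{3/2}),\\
\mu_-&=U(n_0-1)+\frac\Delta2+zn_0J+O(J^{3/2}).
\end{aligned} \tag{36}
$$

These edges agree with the rare-region prediction of Freericks and Monien [9]. What (C) adds is that the zero-energy density of states is strictly positive right up to them.

The zero-temperature boundary of [4] lies at a distance of order $J^2\ln(1/J)$ from the atomic edge. It thus assigns to the Mott insulator a strip, of width asymptotic to $z(n_0+1)J$ on the particle side, in which the exact density of states obeys (5). The criterion used in [3,4] is correct, but its second-order evaluation misses this strip.

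The $1/\tau$ law in (5) is the one predicted in [1] and observed in simulations [6]. Inequality (4) also relates the two usual diagnostics of the Bose glass, the compressibility and the density of states. Let $\rho(0)$ stand for the lower or the upper limit in (4). Since $\theta>1$ is arbitrary,

$$
\frac{\ln\rho(0)}{\ln\kappa}\longrightarrow1
$$

whenever $\kappa$ tends to zero through positive values inside a localized interval. Any essential singularity of the compressibility at the Mott boundary is thus shared by the density of states.

Part of the analysis extends to finite temperature. Applying (11) in the Gibbs state to two density operators separated by the time $\beta/2$ gives

$$
\big|\langle n_i(\beta/2)\,n_j\rangle-\langle n_i\rangle\langle n_j\rangle\big|\le\mathcal G_{ij}(\beta/2,0)^2 .
$$

Summing over the sites, we obtain the thermal counterpart of (15),

$$
\frac{\kappa}{\beta}\le\sum_j\overline{\mathcal G_{0j}(\beta/2,0)^2},
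$$

which holds for every hopping and temperature.

## 7. Summary and Conclusions

We have shown that the single-particle density of states distinguishes the Mott insulator from the Bose glass to all orders in the hopping. For small hopping, in every dimension, it has a gap inside the Mott lobes, and its integral is bounded above and below by multiples of $\omega$ everywhere outside them. The same holds at larger hopping wherever the finite-volume condition (23) is satisfied. The mechanism is that an added particle always carries a quasiparticle weight of at least one, which prevents the interaction from opening a pseudogap. For arbitrary hopping, we found that a positive compressibility forces the superfluid susceptibility to diverge.

Several questions remain open. In the thermodynamic limit we have bounded $\nu^\pm(\omega)/\omega$ on both sides, but we have not proved that it converges. The sharp inequality $\rho(0)\ge\kappa$ is established only when $\omega\to0$ is taken first. Result (C) makes no statement at the endpoints of the lobes, and we have neither estimated $J_0$ nor located the transition to the superfluid. A two-sided bound on the density of states at finite temperature would be a natural next step.
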